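\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bZ{\mathbf Z}
\def\bQ{\mathbf Q}
\def\bC{\mathbf C}
\def\bP{\mathbf P}
\def\cX{\mathcal X}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\cD{\mathcal D}
\def\ev{\operatorname{ev}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\disc{\operatorname{disc}}

\begin{document}
\title[Canonical curves and mixed Torelli theorems]
{Relative periods of canonical curves and mixed Torelli theorems for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mixed Hodge structure on $H^2(X,C)$, where $X$ is a regular
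minimal surface of general type and $C$ is a smooth canonical curve.
We show that it determines the pair $(X,C)$ for very general $C$,
whenever $|K_X|$ is base point free and $p_g\geq 4$.
We prove the same for the very general member of each of the eleven families
of Todorov surfaces, which solves the generic form of Usui's mixed Torelli
problem. By a degeneration argument, we extend the result to very general
deformations of Todorov surfaces with $K^2\leq 7$, and in particular to very
general surfaces with $p_g=1$, $q=0$ and $K^2\leq 2$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Introduction}
The periods of holomorphic $2$-forms over closed cycles need not determine
a surface of general type. A Todorov surface \cite{T} is a double covering
$X$ of a nodal K3 surface $Y$, branched along the nodes and a curve $C$.
When $C$ moves in its linear system, $X$ changes but the Hodge structure on
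$H^2(X)$ does not. These surfaces form eleven families of dimension $12$
\cite{M}, and their periods depend on only $11-K_X^2$ parameters.
For the $18$-dimensional family of all surfaces with $p_g=K^2=1$, the period
map is generically finite, but its degree is at least two \cite{C}.

Usui \cite{U1} proposed to use the complement of a canonical curve instead.
Let $X$ be a minimal surface of general type with $q(X)=0$, and let
$C\in |K_X|$ be smooth. We call $(X,C)$ a {\it canonical pair}.
The dual of $H^2(X-C)$ is the relative cohomology, which is an extension
of Hodge structures
\begin{equation}
\label{eq:ext}
0\to H^1(C,\bZ)\to H^2(X,C;\bZ)\to H^2(X,\bZ)_0\to 0,
\end{equation}
where $H^2(X,\bZ)_0$ is the kernel of the restriction to $C$.
It records the integrals of $2$-forms over chains with boundary on $C$.
We say that $(X,C)$ is {\it determined by its relative periods} if every
canonical pair with an isomorphic polarized extension (\ref{eq:ext}) is
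isomorphic to $(X,C)$ (Definition \ref{def:iso}).
The mixed Torelli problem asks whether this holds, at least generically.

The infinitesimal version is known for surfaces with $p_g=K^2=1$ and for
Todorov surfaces (\cite{U1}, \cite{U2}; see also \cite{PP}).
Letizia \cite{L} proved the generic version within the family of Todorov
surfaces with $K^2=1$, the Kunev surfaces.
In \cite{U2}, Usui began an inductive approach to all Todorov surfaces by
degenerations. To our knowledge, the other ten families have remained open.
We refer to \cite{U3} for a survey.
Friedman and Griffiths \cite[\S 5.6]{FG} ask more generally when the mixed
Hodge structure of the complement of a curve in a surface determines the pair.
A generic theorem of this kind for cubic threefolds with an anticanonical
divisor is proved in \cite{AGG}.

We prove that the following pairs are determined by their relative periods.
\begin{enumerate}
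\item
The pair $(X,C)$, where $X$ is {\it any} regular surface of general type with
$|K_X|$ base point free and $p_g\geq 4$, and $C\in|K_X|$ is very general
(Theorem \ref{th:bpf}). This includes all regular surfaces with very ample
canonical bundle. No infinitesimal Torelli property of $X$ is assumed.
\item
The very general member of each of the eleven families of Todorov surfaces
(Theorem \ref{th:todorov}).
\item
The very general member of any irreducible family with $K^2\leq 7$ which
contains the general Todorov surface of some type (Theorem \ref{th:deform}).
This covers all the families with $p_g=1$, $q=0$ and $K^2\leq 2$
(Corollary \ref{cor:small}).
\end{enumerate}
In each case the pair is determined among all canonical pairs, and not only
within its own family. We do not treat $p_g=2,3$, canonical systems with base
points when $p_g\geq 4$, or other families with $p_g=1$.

For (1) and (2), we move $C$ in a linear system, so that only the weight one
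part and the extension class vary.
In \S\ref{sec:periods}, an isomorphism with the extension of another pair
$(X',C')$ is spread out over this linear system.
The Torelli theorem for curves identifies the two families of curves.
The derivative of the relative periods then shows that the $2$-forms of $X$,
pulled back to the family of curves, extend to closed $2$-forms on the total
space of the family of the surfaces $X'$.
In \S\ref{sec:bpf} and \S\ref{sec:todorov}, we use the kernels of these forms
to construct a map between neighborhoods of the curves, and we extend it by
Hartogs' theorem.
The recovery of a surface as the leaf space of a closed $2$-form on a family
of curves goes back to Hurtubise's work on integrable systems \cite{H}.
The passage from a variational statement to a generic one is standard
(cf.\ \cite{CDT}).

In case (3) the canonical curve cannot move, and we read off the degree of
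the period map from the fiber over a Todorov pair, in the spirit of \cite{F}
and \cite{U2}.
In \S\ref{sec:aut}, we compute the automorphisms of the mixed Hodge structure
of such a pair.
In \S\ref{sec:deform}, we show that no part of this fiber lies at the boundary
of the moduli space.

\subsection{Notations}
\begin{enumerate}
\item
We work over $\bC$. A very general point is a point outside a countable union
of proper Zariski closed subsets.
\item
For a canonical pair $(X,C)$, we set $d=K_X^2$ and $\theta=\cO_X(C)|_C$.
The curve $C$ is connected of genus $g=d+1$, and $\theta^{\otimes2}=K_C$.
Since $q=0$, we have $h^0(\theta)=p_g-1$.
For a second pair $(X',C')$, we write $\theta'$.
\item
The canonical model of $X$ is denoted by $\overline X$.
The curve $C$ is an ample divisor contained in its smooth locus.
\item
A family $(\cX,\cC)\to B$ is a proper smooth family of canonical pairs
$(X_b,C_b)$. A form on $B$ and its pull back are denoted by the same letter.
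The contraction with a vector $\zeta$ is denoted by $i_\zeta$.
\item
For a lattice $N$, its dual is $N^*$, the absolute value of its discriminant
is $\disc N$, and $N(m)$ is $N$ with the form multiplied by $m$.
For a module $M$ with an involution $\iota$, we set
$M^{\pm}=\ker(\iota\mp1)$.
\end{enumerate}

\section{Relative periods of canonical pairs}
\label{sec:periods}
In this section, we convert an isomorphism of mixed Hodge structures into
an identity between closed $2$-forms.

\subsection{The mixed Hodge structure of a pair}
We set $H(X,C)=H^2(X,C;\bZ)$.
Since $C$ is nef and big, its inverse image in a connected finite \'etale
covering of $X$ is connected. Hence $H_1(X,C;\bZ)=0$, and $H(X,C)$ is torsion
free. Its weight one part is spanned by $H^1(C,\bZ)$, and the graded pieces of
its Hodge filtration are
$$
F^2=H^0(K_X),\quad
F^1/F^2=H^1(\Omega^1_X(\log C)(-C)),\quad
F^0/F^1=H^2(\cO_X(-C)).
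$$

\begin{definition}
\label{def:iso}
An isomorphism $\varphi:H(X,C)\to H(X',C')$ is an isomorphism of groups which
maps $H^1(C,\bZ)$ onto $H^1(C',\bZ)$, and which preserves the Hodge filtration
and the cup products on the two ends of (\ref{eq:ext}).
The pair $(X,C)$ is determined by its relative periods if the existence of
such a $\varphi$ implies $(X',C')\simeq(X,C)$.
\end{definition}

Thus the weight filtration is taken over $\bZ$, as it is for the period map
modulo monodromy. If $H_1(X,\bZ)=0$, then $H^1(C,\bZ)$ is a primitive
sublattice, and the data are equivalent to the graded polarized mixed Hodge
structure on $H^2(X-C,\bZ)$.

\subsection{Spreading of an isomorphism}
\begin{definition}[Companion]
Let $(\cX,\cC)$ be a family over a ball $B$.
A companion of it is a family $(\cX',\cC)$ over $B$ with the same family of
curves, together with an isomorphism of variations
$\Phi_b:H(X_b,C_b)\to H(X'_b,C_b)$ which is the identity on $H^1(C_b)$.
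\end{definition}

\begin{proposition}
\label{prop:spread}
Let $(\cX,\cC)\to S$ be an algebraic family over a smooth irreducible variety.
For a very general $s\in S$ and every isomorphism
$\varphi:H(X_s,C_s)\to H(X',C')$, the following hold.
\begin{enumerate}
\item
There are a smooth morphism $Z\to S$ from an irreducible quasi-projective
variety, an algebraic family $(\cX',\cC')\to Z$, and an isomorphism $\Phi$
between the two variations on $Z$, which specialize to $(X',C')$ and $\varphi$
at a point $z$ over $s$.
\item
Over a small ball around $s$, there is a companion with central fiber
$(X',C')$ and $\Phi_s=\pm\varphi$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may assume that $S$ is quasi-projective.
Every canonical pair occurs in one of countably many algebraic families over
smooth quasi-projective varieties $T_j$.
By \cite{BPS}, each component of the locus of integral Hodge classes in an
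admissible graded polarized variation of mixed Hodge structure over
a quasi-projective base is a quasi-projective variety.
We apply this to the $\Hom$ of the two variations on $S\times T_j$.
The other conditions of Definition \ref{def:iso} are locally constant.
Hence the triples $(s,t,\varphi)$ form a countable union of varieties.
We decompose them into smooth irreducible strata $Z$ such that $Z\to S$ is
either smooth or not dominant, and we take $s$ outside the closures of the
images of the strata of the second kind.

(2) We pull back by a local section of $Z\to S$ through $z$.
By the Torelli theorem for curves, $\Phi_b$ or $-\Phi_b$ is induced on $H^1$
by an isomorphism $C'_b\to C_b$, for each $b$.
The space of these isomorphisms is finite and unramified over the ball.
Its finitely many germs over $s$ are therefore closed subgerms of the ball,
and they cover it. One of them is the whole germ, and it identifies $\cC'$
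with $\cC$.
\end{proof}

\begin{remark}
\label{rem:constructible}
On each stratum $Z$, the locus where the two pairs are isomorphic is
constructible. So the points of $S$ which are not determined by their relative
periods form a countable union of constructible sets.
If $S$ is covered by subfamilies whose very general members are determined,
none of these sets is dense, and the very general member of $S$ is determined.
\end{remark}

\subsection{Closed $2$-forms on the total space}
Let $f:\cX\to B$ be a family over a ball.
We filter the holomorphic forms on $\cX$ and on $\cC$ by the number of
differentials from $B$.

\begin{lemma}
\label{lem:lift}
\begin{enumerate}
\item
Two holomorphic $2$-forms on $\cX$ with the same restrictions to the fibers
differ by a $2$-form on $B$.
\item
A section $v$ of $f_*K_{\cX/B}$ which is flat in $H^2(X_b,\bC)$ is the
restriction of a closed holomorphic $2$-form on $\cX$.
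\end{enumerate}
\end{lemma}
\begin{proof}
The graded pieces of $\Omega^2_{\cX}$ are $K_{\cX/B}$,
$f^*\Omega^1_B\otimes\Omega^1_{\cX/B}$ and $f^*\Omega^2_B$.
Since $q=0$, we have $f_*\Omega^1_{\cX/B}=R^1f_*\cO=0$. This gives (1).
The only obstruction to lifting $v$ to a $2$-form $\Omega$ is its cup product
with the Kodaira--Spencer class. This is the $(1,1)$-part of $\nabla v$, which
is zero. The component of $d\Omega$ in $\Omega^1_B\otimes f_*K_{\cX/B}$ is
$\nabla v=0$, and the next component vanishes because $q=0$.
So $d\Omega$ is a closed $3$-form on $B$, and we subtract a primitive of it.
\end{proof}

Let $\Omega$ be a closed holomorphic $2$-form on $\cX$.
The leading term of $\Omega|_{\cC}$ is a linear map
$\beta:T_bB\to H^0(K_{C_b})$.
For a continuous family of relative cycles $\Gamma_b\in H_2(X_b,C_b)$ and
$\xi\in T_bB$, Stokes' theorem gives
\begin{equation}
\label{eq:stokes}
\xi\int_{\Gamma_b}\Omega=\int_{\partial\Gamma_b}\beta(\xi).
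\end{equation}

\begin{proposition}
\label{prop:match}
Let $(\cX',\cC,\Phi)$ be a companion of $(\cX,\cC)$, and let $\Omega$ be
a closed holomorphic $2$-form on $\cX$. There is a closed holomorphic $2$-form
$\Omega'$ on $\cX'$ such that
$$
\Omega'|_{X'_b}=\Phi_b(\Omega|_{X_b}),\qquad \Omega'|_{\cC}=\Omega|_{\cC}.
$$
\end{proposition}
\begin{proof}
The section $\Phi_b(\Omega|_{X_b})$ is flat in $H^2(X'_b,\bC)$.
Lemma \ref{lem:lift} gives a closed form $\Omega'$ with the first property.
Then $\Omega$ and $\Omega'$ have the same integrals over relative cycles which
correspond under $\Phi$. Such cycles have the same boundary, and every class
in $H_1(C_b,\bQ)$ is a boundary. By (\ref{eq:stokes}), the forms
$\Omega|_{\cC}$ and $\Omega'|_{\cC}$ have the same leading term.
Their difference is therefore a closed $2$-form on $B$, by which we correct
$\Omega'$.
\end{proof}

\subsection{Maps defined near a canonical curve}
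\begin{lemma}
\label{lem:hartogs}
Let $(X,C)$ be a canonical pair, and let $D$ be an ample effective Cartier
divisor on a projective surface $Y$.
Let $F:U\to Y$ be a holomorphic map on a connected neighborhood of $C$ in
$\overline X$, with $F^{-1}(D)=C$.
Then $F$ extends to a finite morphism $\overline X\to Y$ with $F^{-1}(D)=C$.
\end{lemma}
\begin{proof}
The set $U-C$ is connected, and its complement in the normal affine surface
$\overline X-C$ is compact. By Hartogs' theorem, the coordinates of the map
from $U-C$ to the affine surface $Y-D$ extend to $\overline X-C$.
The extended map is finite, since $F^*D$ is a positive multiple of the ample
divisor $C$.
\end{proof}

\section{Surfaces with base point free canonical system}
\label{sec:bpf}
In this section, $X$ is a regular surface of general type such that $|K_X|$
is base point free and $p_g\geq4$. We set $V=H^0(K_X)$.

\subsection{Two vanishing lemmas on a canonical curve}
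Let $\cC\subset X\times|K_X|$ be the universal curve.
The projection $\ev:\cC\to X$ is a projective bundle.
For a smooth member $C=C_b$, we have $T_b|K_X|=H^0(\theta)$, and the kernel of
$d\ev$ along $C$ is
$$
M=\ker\big(H^0(\theta)\otimes\cO_C\to\theta\big).
$$
This bundle has rank $p_g-2\geq2$ and degree $-d$, and $H^0(M)=0$.

\begin{lemma}
\label{lem:M}
If $A$ is a line bundle on $C$ with $\deg A\leq -d$, then $\Hom(M,A)=0$.
\end{lemma}
\begin{proof}
The kernel of a nonzero map $M\to A$ has positive rank and degree at least
zero. It is a subsheaf of a trivial bundle, so it is trivial.
This contradicts $H^0(M)=0$.
\end{proof}

The next lemma is the Grauert--M\"ulich argument (see \cite[Chapter 3]{HL}).

\begin{lemma}
\label{lem:GM}
For general $C\in|K_X|$, the bundle $\Omega^1_X|_C$ has no invertible subsheaf
of degree at least $d$.
\end{lemma}
\begin{proof}
Suppose the contrary. Since $\Omega^1_X|_C$ has degree $d>0$, it is unstable.
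Over a Zariski open subset of $|K_X|$, the maximal destabilizing subbundles
form a line bundle $\mathcal A\subset\ev^*\Omega^1_X$ of degree $a\geq d$ on
each curve. Differentiation along the fibers of $\ev$ gives a map
$$
M\to\mathcal Hom(\mathcal A,\ev^*\Omega^1_X/\mathcal A)|_C .
$$
The target has degree $d-2a\leq-d$, so the map vanishes by Lemma \ref{lem:M}.
Hence $\mathcal A$ is constant along the fibers of $\ev$, which are
irreducible. It descends to a saturated invertible subsheaf
$A\subset\Omega^1_X$ with $A\cdot K_X=a\geq d$.
But the cotangent bundle of a minimal surface of general type is semistable
with respect to $K_X$ \cite{E}, so $A\cdot K_X\leq d/2$.
\end{proof}

\subsection{Reconstruction of the surface}
\begin{theorem}
\label{th:bpf}
Let $X$ be a regular surface of general type such that $|K_X|$ is base point
free and $p_g\geq4$. For very general $C\in|K_X|$, the pair $(X,C)$ is
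determined by its relative periods.
\end{theorem}
\begin{proof}
Suppose that $H(X,C)\simeq H(X',C')$.
Let $B$ be a small ball around $C$ in an affine chart of $|K_X|$, all of whose
members satisfy Lemma \ref{lem:GM}. We restrict $\cC$ to $B$.
By Proposition \ref{prop:spread}, the family $(X\times B,\cC)$ has a companion
$(\cX',\cC)$ with central fiber $(X',C')$.
By Proposition \ref{prop:match}, there are closed $2$-forms $\Omega'_v$ on
$\cX'$, depending linearly on $v\in V$, such that
$$
\Omega'_v|_{\cC}=\ev^*v .
$$
The restriction $v\mapsto\Omega'_v|_{X'_b}$ is an isomorphism
$V\to H^0(K_{X'_b})$. The conormal bundle of $\cC$ in $\cX'$ restricts on
$C_b$ to $\theta'^{-1}$, which has degree $-d$.

{\it Step 1. The family $\cX'$ is trivial.}
For $\zeta\in M$, the covector $i_\zeta\Omega'_v$ vanishes on $T\cC$.
We obtain a map $M\to\theta'^{-1}$, and Lemma \ref{lem:M} gives
\begin{equation}
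\label{eq:kernel}
i_\zeta\Omega'_v=0\qquad(\zeta\in M,\ v\in V).
\end{equation}
Let $\omega_b\in V$ be an equation of $C_b$, holomorphic in $b$, and let $y$
be a local equation of $\cC$ in $\cX'$.
At the points of $C_b$, the form $\ev^*\omega_b$ is zero.
So at these points $\Omega'_{\omega_b}=dy\wedge\alpha$ for a unique covector
$\alpha$ of $\cC$. By (\ref{eq:kernel}), $\alpha$ vanishes on $M$.
Therefore $dy\otimes\alpha$ is a section of
$\theta'^{-1}\otimes\Omega^1_X|_{C_b}$, and it is zero by Lemma \ref{lem:GM}.

Let $\Theta$ be the holomorphic $2$-form on $\cX'$ which is equal to
$\Omega'_{\omega_b}$ at the points of $X'_b$.
We have shown that $\Theta$ vanishes at every point of $\cC$, so $\Theta/y$ is
holomorphic. The restriction of $\Theta$ to $X'_b$ is a nonzero $2$-form
vanishing on the canonical curve $C_b$, so its divisor is exactly $C_b$.
Hence $\Theta/y$ is nondegenerate on the fibers.
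The orthogonal complements of the vertical tangent spaces with respect to the
forms $\Theta/y$ give a holomorphic splitting of $T\cX'\to TB$.
We lift the coordinate vector fields of $B$ and integrate them.
After shrinking $B$, we obtain $\cX'\simeq X'\times B$.

{\it Step 2. The surfaces $X$ and $X'$ are isomorphic.}
Now $\Omega'_v=v'+\tau_v$, where $v'\in H^0(K_{X'})$ and $\tau_v$ is a
$2$-form on $B$. Let $\ev':\cC\to X'$ be the projection.
We write $\zeta\in M$ as $(\zeta',s)\in TX'\oplus T_bB$.
By (\ref{eq:kernel}), we have $i_{\zeta'}v'=0$ and $i_s\tau_v=0$.
The vectors $s$ fill a hyperplane, so $\tau_v=0$.
Moreover $\zeta'=0$ on the dense set where $v'\neq0$.
Thus $\ev'$ is constant on the fibers of $\ev$.
These fibers are hyperplane sections of the ball $B$, so they are connected.
Therefore $\ev'=F\circ\ev$ for a holomorphic map $F$ on the neighborhood
$\ev(\cC)$ of $C$, and $F^*v'=v$ for all $v\in V$.

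Since $|K_X|$ is base point free, $F$ is a local isomorphism.
It maps $C$ isomorphically onto $C'$.
By Lemma \ref{lem:hartogs}, it extends to a finite morphism
$\overline X\to\overline{X'}$ with $F^*C'=C$.
This morphism has degree one, so it is an isomorphism, and it lifts to the
minimal resolutions.
\end{proof}

By Remark \ref{rem:constructible}, the mixed period map is generically
injective on every irreducible component of the moduli space of canonical
pairs whose general member has $|K_X|$ base point free and $p_g\geq 4$.

\section{Todorov surfaces}
\label{sec:todorov}
In this section, we recover a Todorov surface together with its map to a K3
surface.

\subsection{Double coverings of nodal K3 surfaces}
\label{subsec:todorov}
Let $Y$ be a projective K3 surface whose singularities are $k$ nodes.
Let $\widetilde Y$ be its minimal resolution, with exceptional curves
$E_1,\dots,E_k$. Let $C$ be a smooth ample curve in the smooth locus of $Y$
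such that
$$
C^2=2(k-8),\qquad C+E_1+\dots+E_k\in2\Pic(\widetilde Y).
$$
Let $\pi:X\to Y$ be the double covering branched along $C$ and the nodes.
We also write $C$ for the ramification curve.
Then $(X,C)$ is a canonical pair with $K_X$ ample, $p_g=1$ and $d=k-8$.
We call it a {\it Todorov pair}.
By \cite{M}, we have $9\leq k\leq16$, Todorov surfaces form eleven irreducible
families, and the general member of each family is of this form.

Let $\sigma$ be a nonzero $2$-form on $Y$. Then $\omega=\pi^*\sigma$ spans
$H^0(K_X)$. The linear system $|C|$ on $Y$ is base point free of dimension
$g$, and its tangent space at $C$ is $H^0(K_C)$.
Over a Zariski open subset of $|C|$, the double coverings form a family
$(\cX,\cC)$. The pull back $\Omega$ of $\sigma$ is a closed holomorphic
$2$-form on $\cX$, and $\Omega|_{\cC}=\ev^*\sigma$, where $\ev:\cC\to Y$ is
the projection. Up to sign, its leading term
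\begin{equation}
\label{eq:beta}
\beta:T_b|C|\to H^0(K_{C_b})
\end{equation}
is the identification above.

\subsection{A $2$-form of rank two}
Let $(\cX',\cC,\Phi)$ be a companion over a ball $B\subset|C|$, obtained from
Proposition \ref{prop:spread}.
Let $\Omega'$ be the form given by Proposition \ref{prop:match}.
Its restriction $\omega'_b$ to $X'_b$ spans $H^0(K_{X'_b})$ and has divisor
$C_b$.

\begin{lemma}
\label{lem:ranktwo}
\begin{enumerate}
\item
There is a unique holomorphic $2$-form $\lambda$ on $B$ such that
$\Theta=\Omega'-\lambda$ satisfies $\Theta\wedge\Theta=0$.
\item
Suppose that $\Theta$ is closed. Then near each point of $\cC$, its kernel is
tangent to the fibers of a submersion $p$ to $\bC^2$.
In suitable local coordinates, the restriction of $p$ to $X'_b$ is
$(t,y)\mapsto(t,y^2)$, where $C_b=\{y=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The leading term of $\Omega'\wedge\Omega'$ is a section of
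$\Omega^2_B\otimes H^0(K_{X'_b})$. Since $p_g=1$, it is
$2\lambda\otimes\omega'_b$ for a unique $\lambda$, and only for this $\lambda$
does the leading term of $\Theta\wedge\Theta$ vanish.
Outside $\cC$, the tangent space of $\cX'$ is the sum of the vertical space
and its orthogonal complement with respect to $\Theta$.
Accordingly $\Theta=\Theta_{\rm ver}+\Theta_{\rm hor}$, and the leading term
of $\Theta\wedge\Theta$ is $2\Theta_{\rm hor}\otimes\omega'_b$.
So $\Theta_{\rm hor}=0$, and $\Theta\wedge\Theta=0$.

(2) The leading term of $\Theta|_{\cC}$ is $\beta$, and $|K_{C_b}|$ is base
point free. So no nonzero tangent vector of $C_b$ lies in the kernel of
$\Theta$. Thus $\Theta$ has rank two near $\cC$, and it is locally the pull
back of an area form by a submersion $p=(u,w)$ which embeds $C_b$.
We may assume that $p(C_b)=\{w=0\}$, and we use $t=u\circ p$ and $y$ as
coordinates on $X'_b$. Write $w\circ p=y^mh$, where $y$ does not divide $h$.
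The Jacobian $y^{m-1}(mh+y\,\partial_yh)$ is $y$ times a unit, because
$\omega'_b$ has divisor $C_b$. Hence $m=2$ and $h$ is a unit.
\end{proof}

\begin{proposition}
\label{prop:lambda}
We have $\lambda=0$.
\end{proposition}
\begin{proof}
Suppose that $g\geq3$. On $\cC$ we have $(\ev^*\sigma-\lambda)^2=0$.
The leading term of this equation says that $\lambda\wedge\beta_x=0$ for each
$x\in C_b$, where $\beta_x\in T_b^*B$ is the evaluation of (\ref{eq:beta}) at
$x$. The covectors $\beta_x$ span $T^*_bB$, which has dimension at least
three. Hence $\lambda=0$.

Suppose that $g=2$. Then $\dim B=2$, so $\lambda$ and $\Theta$ are closed.
Fix $b$. The local involutions $y\mapsto-y$ of Lemma \ref{lem:ranktwo}\,(2)
are intrinsic, so they glue to an involution of a neighborhood of $C_b$ in
$X'_b$. By Lemma \ref{lem:hartogs}, it extends to $\overline{X'_b}$.
The form $\omega'_b$ descends to a nowhere vanishing form on the smooth locus
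of the quotient $Y'$. Since $Y'$ is regular and has quotient singularities, it
is a K3 surface with rational double points.
The ample curve $C_b$ of genus two makes $Y'$ a double plane.
Let $j$ be the covering involution. It changes the sign of the $2$-form, and
it is the hyperelliptic involution on $C_b$.

The covering $\overline{X'_b}\to Y'$ is given by a Weil divisor class $\delta$
with $2\delta=C_b$. The class $\delta+j^*\delta$ comes from $\bP^2$, and by
degree it is equal to $C_b$. So $j^*\delta=\delta$, and $j$ lifts to an
automorphism $\kappa$ of $X'_b$. We have $\kappa^*\omega'_b=-\omega'_b$.

Such an automorphism exists for every $b$, and the relative automorphism space
has countably many components. By Baire's theorem, $\kappa$ can be chosen
holomorphically over a nonempty open subset of $B$.
By Lemmas \ref{lem:lift}\,(1) and \ref{lem:ranktwo}\,(1), we have
$\kappa^*\Theta=-\Theta$ there. On $\cC$, the map $\kappa$ is the fiberwise
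hyperelliptic involution, which is also induced by the involution of the
double plane $Y$. So $\kappa^*\ev^*\sigma=-\ev^*\sigma$.
Since $\lambda=\ev^*\sigma-\Theta|_{\cC}$ and $\kappa^*\lambda=\lambda$, we
obtain $\lambda=0$ on this open subset, and hence on $B$.
\end{proof}

\subsection{Reconstruction of the covering}
\begin{theorem}
\label{th:todorov}
Let $Y$ be as in \S\ref{subsec:todorov}, and let $(X,C)$ be the Todorov pair
of a very general member of $|C|$. For every isomorphism
$\varphi:H(X,C)\to H(X',C')$, there are an isomorphism $f:(X',C')\to(X,C)$ and
a sign $\epsilon$ such that $f^*=\epsilon\varphi$ on $H^1(C)$ and on $F^2$.

In particular, the very general member of each of the eleven families of
Todorov surfaces is determined by its relative periods.
\end{theorem}
\begin{proof}
We take a companion whose central fiber is $(X',C')$ and for which $\Phi$
specializes to $\epsilon\varphi$. We identify $C'$ with $C$.
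By Proposition \ref{prop:lambda}, the form $\Theta=\Omega'$ is closed and
$\Theta|_{\cC}=\ev^*\sigma$.
So the submersions $p|_{\cC}$ and $\ev$ have locally the same fibers, and
$\ev=h\circ p|_{\cC}$ for a local isomorphism $h$.
The map $h\circ p$ is the unique germ which extends $\ev$ and is constant
along the kernel of $\Theta$. These germs glue to a map $F$ from a
neighborhood of $C'$ to $Y$, with $F^*\sigma=\Theta$.

We restrict $F$ to $X'$. It is the identity on $C'$, and $F^*C=2C'$ near $C'$
by Lemma \ref{lem:ranktwo}\,(2).
By Lemma \ref{lem:hartogs}, it extends to a finite morphism
$F:\overline{X'}\to Y$ with $F^*C=2C'$. Its degree is $(2C')^2/C^2=4d/2d=2$.
Since $F^*\sigma=\omega'$ vanishes only on $C'$, the only branch curve of $F$
is $C$. Therefore $X'$ is birational to a double covering of $\widetilde Y$
branched along $C+\sum_{i\in I}E_i$ for some set $I$. We have
$$
2=\chi(\cO_{X'})=4+\frac{2d-2|I|}{8},
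$$
so $|I|=d+8=k$. Since $\Pic(\widetilde Y)$ is torsion free, the covering is
determined by its branch divisor. Hence $F=\pi\circ f$ for an isomorphism
$f:X'\to X$. It is the identity on $C'$, and
$f^*\omega=\omega'=\epsilon\varphi(\omega)$.
The last assertion follows from Remark \ref{rem:constructible}.
\end{proof}

\section{Automorphisms of the mixed Hodge structure of a Todorov pair}
\label{sec:aut}
In this section, we show that the isomorphism $f$ of Theorem \ref{th:todorov}
can be chosen to induce $\pm\varphi$ on all of $H(X,C)$.
Let $(X,C)$ be a Todorov pair with $d\leq7$, such that $\widetilde Y$ has
Picard number $k+1$. This is the Picard number of the very general member of
each family. Let $\iota$ be the covering involution, and set
$$
H=H(X,C),\qquad \Lambda=H^2(X,\bZ)/{\rm torsion},\qquad N=\Lambda^- .
$$
We use Nikulin's theorem \cite{N}: if a nonempty sum of distinct curves $E_i$
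is divisible by $2$ in $\Pic(\widetilde Y)$, then it has $8$ or $16$ terms.
Here $9\leq k\leq15$, so it has $8$ terms.
These sums and zero form a binary code. We write $\alpha$ for its dimension.

\subsection{The anti-invariant lattice}
\begin{lemma}
\label{lem:N}
\begin{enumerate}
\item
The lattice $N$ is even and negative definite of rank $8$, and
$2N^*=(1-\iota)\Lambda\subset N$.
\item
There is a class $x\in\Lambda^+$ with $x\cdot K_X=1$.
\item
If $\disc N\geq16$, then either $d=1$, or $d=2$ and $\alpha\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $b_2(X)=22-d$, and $\Lambda^+\otimes\bQ=H^2(Y,\bQ)$ has rank
$22-k=14-d$. So $N$ has rank $8$. It is of type $(1,1)$ and orthogonal to the
ample characteristic class $K_X$, so it is negative definite and even.
Since $\Lambda$ is unimodular, the projection $(1-\iota)/2$ maps it onto
$N^*$.

(2) Let $\widetilde X\to X$ be the blowing up of the $k$ isolated fixed
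points. Pulling back to $\widetilde X$ and pushing forward to $X$ gives a map
$t:H^2(\widetilde Y,\bZ)\to\Lambda^+$ with $t(x)\cdot K_X=x\cdot C$.
By Nikulin's theorem $\sum_{i=1}^kE_i$ is not divisible by $2$, so neither is
$C$. Hence $\Lambda^+$ contains a class of odd degree.
As $d\leq7$, it follows that $K_X$ is primitive in $\Lambda$.
If $x\in\Lambda$ has degree one, then $x+\iota x\in\Lambda^+$ has degree two.
This proves (2).

(3) Let $P$ be the orthogonal complement of the $E_i$ in
$H^2(\widetilde Y,\bZ)$. Then $\disc P=2^{k-2\alpha}$, and the image of $t$ is
a sublattice of finite index in $\Lambda^+$ isomorphic to $P^*(2)$.
So $\disc N=\disc\Lambda^+$ divides $2^{22-2k+2\alpha}$, and $\disc N\geq16$
implies $\alpha\geq k-9$.
A code of dimension $\alpha$ whose nonzero words have weight $8$ has a support
of size $16(1-2^{-\alpha})$. So $\alpha\leq4$, and $\alpha\geq2,3$ imply
$k\geq12,14$ respectively. This excludes $k\geq11$.
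\end{proof}

\begin{lemma}
\label{lem:tate}
We have $H^-=(1-\iota)H$, and the map $H\to\Lambda$ identifies this group
with $2N^*$.
\end{lemma}
\begin{proof}
The kernel of $H\to\Lambda$ is $\iota$-invariant elementwise, since it is
rationally spanned by $H^1(C)$. So $H^-$ injects into $N$.
The image of $H$ is $K_X^\perp$, and $\Lambda=K_X^\perp+\Lambda^+$ by
Lemma \ref{lem:N}\,(2). Hence $(1-\iota)H$ maps onto $2N^*$.

It remains to show that $H^1(G,H)=0$, where $G=\langle\iota\rangle$.
A $\bZ[G]$-lattice is a sum of trivial, sign and regular representations, and
its $H^1$ vanishes if and only if the sign representation does not occur.
So we may replace $H$ by its dual $H^2(U,\bZ)/T$, where $U=X-C$ and $T$ is the
torsion subgroup. Since $K_X$ is primitive, $T$ is the torsion subgroup of
$\Pic(X)$.

The affine surface $U$ has integral cohomology only in degrees $0$ and $2$.
As $G$ has a fixed point on $U$, the spectral sequence for $H^*_G(U,\bZ)$
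degenerates. In large odd degrees, $H^*_G(U,\bZ)$ is the equivariant
cohomology of the $k$ fixed points, which is zero.
Hence $H^1(G,H^2(U,\bZ))=0$, and
$$
H^1\big(G,H^2(U,\bZ)/T\big)=\ker\big(H^2(G,T)\to H^2(G,H^2(U,\bZ))\big).
$$
It suffices to show that $\eta\in T$ is zero if $\eta=(1+\iota)\xi$ for some
$\xi\in H^2(U,\bZ)$.

We regard $\eta$ as a holomorphic line bundle on $X$, and linearize it so that
$\iota$ acts trivially over $C$. On $U$ it is topologically
$\xi\otimes\iota^*\xi$, which has a linearization acting trivially over the
fixed points. The two linearizations differ by a continuous function
$h:U\to\bC^*$ with $h\cdot\iota^*h=1$.
Since $H^1(U,\bZ)=0$, we have $h=\exp(2\pi\sqrt{-1}\,u)$, and $u+\iota^*u$ is
a constant integer. Therefore $\iota$ acts on $\eta$ by the same sign at all
$k$ points.

If this sign is $+1$, then $\eta$ descends to a torsion line bundle on $Y$,
so $\eta=0$. If it is $-1$, then the twist of $\eta$ by the $k$ exceptional
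curves of $\widetilde X$ descends to a line bundle $\eta_0$ on $\widetilde Y$.
The class $2\eta_0-\sum_{i=1}^kE_i$ is torsion, hence zero.
This contradicts Nikulin's theorem.
\end{proof}

\begin{lemma}
\label{lem:summand}
Let $N=N_1\oplus N_2$ be a nontrivial orthogonal decomposition.
Then $N_1$ and $N_2$ have rank $4$, and $\disc N\geq16$.
\end{lemma}
\begin{proof}
Suppose first that $N$ has an orthogonal summand $\bZ\delta$ with
$\delta^2=-2$. Then $\delta\in2N^*=H^-$. This class lies in $F^1$, so its
image in $H^2(\cO_X(-C))$ is zero. By the exponential sequence of the pair
$(X,C)$, it is the class of a line bundle $L$ which is trivial on $C$.
We have $\chi(K_X+L)=1$, and $h^0(-L)=0$ since $K_X$ is ample.
So $K_X+L$ has a nonzero section. This section vanishes on $C$, because
$h^0(\theta)=0$. Thus $L$ is effective and $K_X\cdot L=0$, which is
impossible.

Let $r$ be the rank of a summand $N_i$. Since $2N_i^*\subset N_i$, we have
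$\disc N_i=2^a$ with $a\leq r$, and $a\equiv r\bmod2$ since $N_i$ is even.
An even definite lattice of rank $2,3,4$ has discriminant at least $3,4,4$
respectively. If $r\leq3$, it follows that $a=r$.
Then $N_i(-1/2)$ is unimodular, hence isomorphic to $\bZ^r$, and $N$ has a
summand of the kind just excluded. So $r=4$ and $\disc N_i\geq4$.
\end{proof}

\subsection{The automorphism group}
Let $\Gamma_0$ be the group of automorphisms of $H(X,C)$, in the sense of
Definition \ref{def:iso}, which are the identity on $H^1(C)$ and on $F^2$.

\begin{proposition}
\label{prop:aut}
Every element of $\Gamma_0$ is, up to sign, induced by an automorphism of
$(X,C)$.
\end{proposition}
\begin{proof}
By the assumption on the Picard number, $(H^+\otimes\bQ)/H^1(C,\bQ)$ is the
transcendental part of $H^2(Y,\bQ)$. It has no proper Hodge substructure whose
complexification contains $F^2$. So every $\gamma\in\Gamma_0$ is the identity
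on $H^+$. Moreover $H^-$ is the group of Hodge classes $H\cap F^1$, so
$\gamma$ restricts to an isometry of $H^-$. For $x\in H$, we have
$$
(\gamma-1)(1-\iota)x=2(\gamma-1)x\in2H^- .
$$
By Lemma \ref{lem:tate}, $\gamma\equiv1\bmod2$ on the definite lattice
$H^-=2N^*$. By Minkowski's lemma $\gamma^2=1$, and the integral projectors
$(1\pm\gamma)/2$ decompose $N^*$, and hence $N$, into an orthogonal sum.

If $N$ is indecomposable, then $\Gamma_0=\{1,\iota\}$.
Otherwise, by Lemma \ref{lem:summand}, $N$ has exactly two indecomposable
summands. They are unique by Eichler's theorem, so $\Gamma_0$ has order at
most $4$. We exhibit four elements in this case.

By Lemma \ref{lem:N}\,(3), either $d=1$, or $d=2$ and $\alpha\geq1$.
In the second case, a divisible sum of eight curves $E_i$ defines a connected
double covering of $Y$ which is \'etale outside the nodes.
The inverse image of the ample curve $C$ is connected, so we obtain
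a nontrivial line bundle $\eta$ of order two on $X$.
Then $h^0(K_X+\eta)\geq2$ and $h^0(\eta)=0$, so $\theta\otimes\eta|_C$ is a
pencil of degree two.
In both cases the general member of $|C|$ is therefore hyperelliptic.
By \cite{SD}, $Y$ has an involution with rational quotient which induces the
hyperelliptic involution on $C$. It preserves the branch divisor, so it lifts
to an automorphism $\kappa$ of $X$.
This acts by $-1$ on $H^1(C)$ and on $\omega$, so $-\kappa^*\in\Gamma_0$.

We claim that $-\kappa^*\notin\{1,\iota\}$. Otherwise, replacing $\kappa$ by
$\kappa\iota$ if necessary, we have $\kappa^*=-1$ on $H$.
Then $\kappa^2=1$, because $\kappa^2\in\{1,\iota\}$.
Let the fixed locus of $\kappa$ consist of $m$ points and a smooth curve $R$.
The topological and holomorphic Lefschetz formulas give
$$
m-K_X\cdot R-R^2=d-18,\qquad m=K_X\cdot R .
$$
The $m$ points lie on $C$ since $\kappa^*\omega=-\omega$, and $R$ meets $C$
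transversally. So $m+K_X\cdot R=2g+2=2d+4$.
Hence $K_X\cdot R=d+2$ and $R^2=18-d$.
For $d=1,2$, this contradicts the Hodge index inequality
$dR^2\leq(K_X\cdot R)^2$.
Therefore $\Gamma_0=\{1,\iota^*,-\kappa^*,-(\kappa\iota)^*\}$.
\end{proof}

\begin{corollary}
\label{cor:base}
Every nonempty open subset of a family of Todorov surfaces with $d\leq7$
contains a pair $(X_0,C_0)$ with the following properties.
\begin{enumerate}
\item[(a)]
Every isomorphism $H(X_0,C_0)\to H(X',C')$ is, up to sign, induced by an
isomorphism of pairs.
\item[(b)]
If $\Gamma\in H_2(X_0,C_0;\bQ)$ and $\partial\Gamma\neq0$, then
$\int_\Gamma\omega\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
We choose $Y$ with Picard number $k+1$ on $\widetilde Y$, and let $C$ vary in
a small ball in its linear system.
Property (a) holds for very general $C$ by Theorem \ref{th:todorov} and
Proposition \ref{prop:aut}.
If $\partial\Gamma\neq0$, then some holomorphic $1$-form has a nonzero period
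on $\partial\Gamma$. By (\ref{eq:stokes}) and (\ref{eq:beta}), the function
$\int_\Gamma\omega$ is not constant on the ball.
So (b) holds outside countably many proper analytic subsets.
\end{proof}

\section{Deformations of Todorov surfaces}
\label{sec:deform}
In this section, all canonical pairs have $p_g=1$.
We deduce a generic Torelli theorem from the fiber of the mixed period map
over the pair $(X_0,C_0)$ of Corollary \ref{cor:base}.

\subsection{The differential of the mixed period map}
We recall the infinitesimal theorem (cf.\ \cite{U1}), with its short proof.

\begin{lemma}
\label{lem:inf}
If $p_g=1$, then the period map of $H(X,C)$ is an embedding on the Kuranishi
space of $(X,C)$.
\end{lemma}
\begin{proof}
The differential of the period map, evaluated on a generator $\omega$ of
$F^2$, is the map on $H^1$ induced by the first arrow of
$$
0\to T_X(-\log C)\xrightarrow{\ \omega\ }\Omega^1_X(\log C)(-C)
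\to\Omega^1_X(\log C)(-C)|_C\to0 .
$$
By the residue sequence, the last sheaf is an extension of $\theta^{-1}$ by
$\theta$. It has no sections, so the differential is injective.
\end{proof}

\subsection{Limits of pairs with convergent relative periods}
\begin{proposition}
\label{prop:proper}
Let $\Delta$ be a small disc around a point $0$ of a smooth algebraic curve,
and let $\Delta^*=\Delta-\{0\}$.
Let $(\cX,\cC)\to\Delta$ and $(\cX',\cC')\to\Delta^*$ be restrictions of
algebraic families with $p_g=1$, and let $\Phi$ be an isomorphism of their
variations over $\Delta^*$. Suppose that $(X_0,C_0)$ has property (b).
Then, after a finite base change, $(\cX',\cC')$ extends to a family of
canonical pairs over $\Delta$.
\end{proposition}
\begin{proof}
We use stable reduction for pairs \cite[Chapter 2]{Ko}.
After a base change, the family $(\overline{X'_t},C'_t)$ extends to a flat
projective family $(\cW,\cD)\to\Delta$ such that $(\cW,\cD+W_0)$ is log
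canonical and $K_{\cW}+\cD$ is relatively ample.
The fibers are Cohen--Macaulay, $W_0$ is semi log canonical, and
$h^i(\cO_{W_t})$ is constant \cite{KK}. Hence $h^0(\omega_{W_0})=1$, and
a generator extends to a section of $\omega_{\cW/\Delta}$.

{\it Step 1. The family is smooth along $\cD$.}
By adjunction, the normalization of $\cD$ is a family of stable curves.
By the Torelli theorem $C'_t\simeq C_t$, so its central fiber is the smooth
curve $C_0$. Thus the central fiber of $\cD$ is irreducible of geometric genus
$g$, and it lies generically in the smooth locus of one component $W$ of
$W_0$. Let $\widetilde W$ be the minimal resolution of the normalization of
$W$, and let $D\subset\widetilde W$ be the proper transform of this curve.
Let $A\subset\widetilde W$ be the union of the exceptional curves and the
proper transform of the conductor. The pull back of $K_{\cW}+\cD$ is
$$
K_{\widetilde W}+D+\Xi,
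$$
where $\Xi$ is supported on $A$, has coefficients in $[0,1]$, and contains the
conductor with coefficient one.
This divisor has degree $2g-2$ on $D$. So $D$ is smooth and disjoint from
$\Xi$. It would have positive degree on an exceptional curve meeting $D$, so
there is no such curve. Therefore $D\cap A=\emptyset$, and $\cW$ and $\cD$ are
smooth over $\Delta$ along $D$. In particular $D^2=d>0$, and the intersection
matrix of $A$ is negative definite.

Let $\eta_t$ be a generator of $H^0(K_{X'_t})$, meromorphic at $t=0$, and
normalized to have neither a zero nor a pole along $W$.
Its limit $\eta_0$ is a meromorphic $2$-form on $\widetilde W$ with divisor
$D+E$, where $E$ is supported on $A$.

{\it Step 2. The form $\eta_0$ is holomorphic.}
Suppose that $p_g(\widetilde W)>0$.
A nonzero $2$-form on $\widetilde W$ gives a generator of $H^0(\omega_{W_0})$.
Its extension to $\cW$ does not vanish along $W$, so it is $\eta_t$ times
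a unit. Hence $\eta_0$ is holomorphic.

We now assume that $p_g(\widetilde W)=0$, and derive a contradiction.
We first show that $H_1(D,\bQ)\to H_1(\widetilde W,\bQ)$ is not injective.
If it is, then $q(\widetilde W)\geq g\geq2$, so
$\chi(\cO_{\widetilde W})<0$, and $\widetilde W$ is ruled over a curve of
genus at least $g$. Since $D^2>0$, the curve $D$ is a section.
For a general fiber $\ell$, the inequality
$(K_{\widetilde W}+D+\Xi)\cdot\ell>0$ gives $\Xi\cdot\ell>1$, so
$A\cdot\ell\geq2$.
We contract the components of fibers which do not meet $D$, and obtain
a $\bP^1$-bundle. On it, an irreducible curve disjoint from $D$ is numerically
$a(D-d\ell)$ with $a\geq1$. The adjunction and Hurwitz formulas give
$$
a(2g-2)+(a-a^2)d\geq a(2g-2),
$$
so $a=1$. Two distinct such curves would have intersection number $-d$.
Hence $A\cdot\ell\leq1$, a contradiction.

The classes of the components of $A$ are linearly independent, so
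$H_1(\widetilde W-A,\bQ)=H_1(\widetilde W,\bQ)$.
Thus there is a $2$-chain $\Gamma$ in $\widetilde W-A$ whose boundary is a
nonzero class in $H_1(D,\bQ)$. The family $\cW$ is smooth along
$\widetilde W-A$. So $\Gamma$ deforms to relative cycles $\Gamma_t$ on
$(X'_t,C'_t)$, and $\int_{\Gamma_t}\eta_t$ is bounded.

Let $\omega_t$ be a generator of $H^0(K_{X_t})$, holomorphic on $\Delta$, and
write $\Phi(\omega_t)=c(t)\eta_t$.
Under $\Phi$, the cycles $\Gamma_t$ correspond to a continuous family of
relative cycles on $(\cX,\cC)$ with nonzero boundary.
By (b), the function $c(t)\int_{\Gamma_t}\eta_t$ has a nonzero limit.
Hence $1/c(t)$ is bounded. Since $\Phi$ preserves the cup product,
$$
\int_{X'_t}\eta_t\wedge\overline{\eta_t}
=|c(t)|^{-2}\int_{X_t}\omega_t\wedge\overline{\omega_t}
$$
is bounded. By Fatou's lemma, $\eta_0$ is square integrable on
$\widetilde W-A$, so it is holomorphic on $\widetilde W$.
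This contradicts $p_g(\widetilde W)=0$.

{\it Step 3. The limit is a canonical model.}
By Step 2, $E$ is effective. The divisor
$K_{\widetilde W}+D+\Xi\sim2D+E+\Xi$ is nef.
Its intersection with $E+\Xi$ is $(E+\Xi)^2$, and $A$ is negative definite,
so $E+\Xi=0$. Therefore $W$ has no conductor, so $W_0=W$ is normal.
It has only rational double points, and $K_W\sim D$ is ample.
After a further base change, a simultaneous resolution gives the required
family.
\end{proof}

\subsection{The generic mixed Torelli theorem}
\begin{theorem}
\label{th:deform}
Let $(\cX,\cC)\to S$ be an algebraic family of canonical pairs over a smooth
irreducible variety. Suppose that its fibers include all members of a nonempty
open subset of one of the families of Todorov surfaces with $K^2\leq7$.
Then its very general member is determined by its relative periods.
\end{theorem}
\begin{proof}
Let $s_0\in S$ be a point whose fiber $(X_0,C_0)$ is as in
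Corollary \ref{cor:base}. Let $s\in S$ be very general, and suppose that
$H(X_s,C_s)\simeq H(X',C')$.
We take $Z$, $z$, $(\cX',\cC')$ and $\Phi$ as in
Proposition \ref{prop:spread}\,(1).
We embed $Z$ as a dense open subset of a variety $\overline Z$ which is
projective over $S$. Since $Z$ dominates $S$, there is an irreducible curve in
$\overline Z$ through $z$ and a point over $s_0$.
Let $T$ be its normalization, with a point $0$ over $s_0$, and let
$T^\circ\subset T$ be the inverse image of $Z$.

By Proposition \ref{prop:proper}, after a base change, $(\cX',\cC')$ extends
over a disc around $0$. By continuity, $\Phi$ extends to an isomorphism
$\Phi_0:H(X_0,C_0)\to H(X'_0,C'_0)$.
By (a), $\pm\Phi_0$ is induced by an isomorphism of pairs.
We thus have two deformations of $(X_0,C_0)$ over the disc with the same
period map. By Lemma \ref{lem:inf}, they are isomorphic near $0$.

The two families give two morphisms from $T^\circ$ to the moduli space of
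surfaces of general type, which is separated.
They agree near $0$, and hence everywhere. At $z$ we obtain $X'\simeq X_s$.
Since $p_g=1$, this isomorphism maps $C'$ to $C_s$.
\end{proof}

\begin{corollary}
\label{cor:small}
In each irreducible component of the moduli space of minimal surfaces of
general type with $p_g=1$, $q=0$ and $K^2\leq2$, the very general surface has
a smooth canonical curve and is determined by its relative periods.
\end{corollary}
\begin{proof}
The surfaces with $K^2=1$ form one irreducible family, of dimension $18$
\cite{C}. Those with $K^2=2$ form two irreducible families, of dimension $16$,
according as the torsion subgroup of $\Pic(X)$ is $0$ or $\bZ/2\bZ$ \cite{CD}.
For each of these three sets of invariants, there is a family of Todorov
surfaces \cite{M}. Its general member has $K_X$ ample and a smooth canonical
curve, and these are open conditions.
So we can apply Theorem \ref{th:deform} to a smooth irreducible parameter
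space of the corresponding open part of each component.
\end{proof}

\end{document}
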